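# A short proof of the index-counting theorem for prescribed Q-curvature on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Felli's compactness and existence theorem for prescribed Q-curvature on $S^n$, $n\ge5$, under flatness of order $\beta\in(n-4,n)$. Compactness comes from one rescaling at the global maximum and one stopping radius. Existence comes from deforming an enlarged system to a product map. Flatness is needed only for the first derivative of the curvature.

## 1. The theorem

Let $S\subset\mathbb R^{n+1}$ be the unit sphere. Distances $|\xi-\eta|$ are Euclidean, and gradients on $S$ are regarded as vectors in $\mathbb R^{n+1}$. For $n\ge5$, prescribing the Q-curvature $\widehat Q$ means solving

$$\mathcal Pv:=\Big(-\Delta+\tfrac{n(n-2)}4\Big)\Big(-\Delta+\tfrac{(n+2)(n-4)}4\Big)v=\tfrac{n-4}2\,\widehat Q\,v^{\frac{n+4}{n-4}},\qquad v>0.\tag{P}$$

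Put $a=n-4$, $K=8\widehat Q/(n(n^2-4))$, and

$$p=\frac{2n-a}{a},\qquad Gf(\xi)=c\int_S\frac{f(\eta)}{|\xi-\eta|^a}\,d\eta,$$

where $c$ is fixed by $G1=1$. The operator $G$ is a multiple of $\mathcal P^{-1}$ [JLX, §1.1], so (P) becomes

$$v=G(Kv^p),\qquad 0<v\in C(S).\tag{1}$$

Since $a+1<n$, we may differentiate under the integral, and $G:C(S)\to C^1(S)$ is bounded. If $K\in C^1$, Schauder theory for the two factors of $\mathcal P$ then shows that solutions of (1) are $C^{4,\alpha}$ solutions of (P).

From now on we allow any $n\ge2$ and $0<a<n-1$, which costs nothing. For $n\ge3$, the value $a=n-2$ gives the scalar curvature problem.

**Hypothesis (H).** The function $K\in C^1(S)$ is positive. At each critical point $q$, in some geodesic normal coordinates,

$$K=K(q)+H(y)+R(y),\qquad H(y)=\sum_{j=1}^n b_j|y_j|^\beta,\qquad |\nabla R(y)|=o(|y|^{\beta-1}).$$

Here $\beta$ and the $b_j$ depend on $q$, $\max(1,a)<\beta<n$, every $b_j\ne0$, and $b(q):=\sum_jb_j\ne0$.

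The critical points are then isolated, hence finite in number. Set

$$i(q)=\#\{j:b_j<0\},\qquad \operatorname{Ind}K=\sum_{b(q)<0}(-1)^{i(q)}-(-1)^n,\qquad K_t=1-t+tK.$$

**Theorem.** *Assume (H).*

1. *There is $C$ such that $1/C\le v\le C$ for every $t\in(0,1]$ and every positive continuous solution of $v=G(K_tv^p)$.*
2. *If $\operatorname{Ind}K\ne0$, then (1) has a solution.*

For $a=n-4$ this contains Theorems 2.12 and 2.13 of Felli [F]. Those theorems also assume $\beta\ge2$ and flatness of the remainder up to derivatives of order $[\beta]$.

### Previous proofs

For scalar curvature, the theorem with these higher-order flatness conditions is due to Y. Y. Li [L1], following work in low dimensions such as [BC, CGY, SZ]. Felli extended it to (P) using the blow-up analysis of Djadli, Malchiodi and Ould Ahmedou [DMA]. Chtioui and Rigane [CR] treated $n-4\le\beta<n$ by the theory of critical points at infinity.

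The most streamlined proof I know is that of Jin, Li and Xiong [JLX], which uses (1) and covers all $0<a<n$. Li, Tang, Wang and Zhou [LTWZ] added the endpoint $\beta=a$ under a further condition. We do not treat that endpoint or the range $a\ge n-1$.

The proofs in [L1, F, JLX, LTWZ] share one scheme, which is also used in the recent CR version [QTW]. One establishes Harnack inequalities and sharp estimates at isolated simple blow-up points. One then shows in turn that isolated blow-up points are simple, that all blow-up points are isolated, and that there is at most one. After excluding that point, one computes the degree from a perturbative analysis near constant curvature.

### What is new

- **Compactness.** Proposition 3 replaces the whole chain leading to a single blow-up point. It uses no Harnack inequality, no isolated or simple blow-up points, and no second bubble.
- **Existence.** Section 5 makes the Kazdan–Warner condition one of the equations. The homotopy then reaches constant curvature itself. No Lyapunov–Schmidt reduction, perturbation theorem or separate positivity argument is needed.
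- **Hypothesis.** The conditions on higher derivatives of $K$ in [F, JLX] are dropped.

Several ingredients are borrowed. The integral formulation and its Pohozaev identities appear in [JLX]. Playing a positive interaction term against flatness is the idea of [SZ, L1], and Lemma 4 is a version of a computation in [L1]. Our stopping radius is an integral variant of the usual radius of influence (see [MP]). Maximizing a distance-weighted function is a standard device in small-energy estimates; compare [LNW]. The Möbius parameters, and multipliers that vanish by the Kazdan–Warner identity, come from [CY, L1]. The count in Lemma 6 is a case of Morse's index formula [M].

Besides the basic properties of the Brouwer and Leray–Schauder degrees, we use two classical facts. Neither involves $K$.

**(E) Eigenvalues** [JLX, §1.1]. On spherical harmonics of degree $l$, $G$ acts as multiplication by $\prod_{j=0}^{l-1}\frac{j+a/2}{j+n-a/2}$. In particular, $\ker(\mathrm{Id}-pG)$ consists of the linear functions.

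**(L) Liouville theorem** [CLO, L2]. Every positive continuous solution of
$$U(x)=c'\int_{\mathbb R^n}|x-y|^{-a}U(y)^p\,dy,\qquad c'>0,$$
has the form $A(1+\theta|x-x_0|^2)^{-a/2}$ with $A,\theta>0$.

## 2. Preliminaries

For $P\in S$ and $\varepsilon>0$, identify $P^\perp$ isometrically with $\mathbb R^n$ and define the stereographic chart

$$\pi(x)=\pi_{P,\varepsilon}(x)=\frac{2\varepsilon x+(1-\varepsilon^2|x|^2)P}{1+\varepsilon^2|x|^2}.$$

Its conformal factor and its distance from $P$ are

$$|\pi'(x)|=\frac{2\varepsilon}{1+\varepsilon^2|x|^2},\qquad |\pi(x)-P|=\frac{2\varepsilon|x|}{\sqrt{1+\varepsilon^2|x|^2}}\le2\varepsilon|x|.\tag{2}$$

If $\psi$ is such a chart or a Möbius map of $S$, put $\psi^*v=|\psi'|^{a/2}\,v\circ\psi$. The identity $|\psi(x)-\psi(y)|^2=|\psi'(x)||\psi'(y)||x-y|^2$ shows that $\psi^*$ takes solutions of (1) to solutions of the same integral equation on the domain of $\psi$, with coefficient $K\circ\psi$. The measure $v^{p+1}d\xi$ pulls back to $(\psi^*v)^{p+1}dx$.

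**Lemma 1 (balance identity).** *Let $v>0$ solve $v=Gf$, where $f=Jv^p$ and $J\in C^1(S)$ has any sign. If $\Omega$ is a spherical cap with outer conormal $\nu$, then*

$$\int_\Omega v^{p+1}\nabla J=\int_{\partial\Omega}Jv^{p+1}\nu+2nc\int_\Omega\int_{S\setminus\Omega}\frac{\xi-\eta}{|\xi-\eta|^{a+2}}f(\xi)f(\eta)\,d\eta\,d\xi.\tag{3}$$

*For $\Omega=S$ this is the Kazdan–Warner identity $\int_Sv^{p+1}\nabla J=0$.*

*Proof.* Differentiating $v=Gf$ and using $|\xi-\eta|^2=2-2\xi\cdot\eta$ gives

$$\nabla v-\frac a2\,v\,\xi=ac\int_S\frac{\eta-\xi}{|\xi-\eta|^{a+2}}f(\eta)\,d\eta.$$

Multiply by $(p+1)f=\frac{2n}af$ and integrate over $\Omega$. On the right, the integral over $\Omega\times\Omega$ converges absolutely and vanishes by antisymmetry. On the left, the integrand is $\nabla E-nE\xi-v^{p+1}\nabla J$, where $E=Jv^{p+1}$. Since $\Delta\xi=-n\xi$, the divergence theorem gives $\int_\Omega(\nabla E-nE\xi)=\int_{\partial\Omega}E\nu$. ∎

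At a critical point $q$, regard $H$ as a function on $q^\perp$. The normal coordinate of $\xi$ is $\xi-q+O(|\xi-q|^2)$. Hence (H) gives

$$\begin{gathered}|\nabla K(\xi)|\le C|\xi-q|^{\beta-1}\quad\text{on }S,\\ \ell_k^{1-\beta}\nabla K(\xi_k)\to\nabla H(y)\quad\text{whenever }\ell_k\to0^+\text{ and }(\xi_k-q)/\ell_k\to y.\end{gathered}\tag{4}$$

Let $\gamma$ be the least of the exponents $\beta(q)$, so that $\max(1,a)<\gamma<n$.

**Lemma 2.** *There is $C$ such that, for all $\xi,\eta\in S$,*

$$|\nabla K(\xi)-\nabla K(\eta)|\le\tfrac12|\nabla K(\eta)|+C|\xi-\eta|^{\gamma-1}.\tag{5}$$

*Proof.* Suppose that $\xi_k,\eta_k$ violate (5) with $C=k$. Along a subsequence they converge to a common point $q$, which must be critical. For large $k$ they also violate (5) with $\beta=\beta(q)$ in place of $\gamma$.

Put $\ell_k=|\xi_k-q|+|\eta_k-q|$. We may assume that $(\xi_k-q)/\ell_k\to y$ and $(\eta_k-q)/\ell_k\to y'$, where $|y|+|y'|=1$. Divide the violated inequality by $\ell_k^{\beta-1}$ and use (4). The factor $k$ forces $y=y'$, and then $\nabla H(y')=0$. Thus $y=y'=0$, a contradiction. ∎

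Since $\nabla K_t=t\nabla K$, every $K_t$ with $0\le t\le1$ satisfies (5) with the same constant.

## 3. The highest bubble controls the solution

**Proposition 3.** *Let $v_k>0$ solve $v_k=G(K_{t_k}v_k^p)$ with $t_k\in[0,1]$, and suppose that $M_k=v_k(P_k)=\max v_k\to\infty$. Define*

$$2\varepsilon_k=M_k^{-2/a},\qquad u_k=\pi_{P_k,\varepsilon_k}^*v_k.$$

*Along a subsequence, $u_k\to U=(1+\theta|x|^2)^{-a/2}$ locally uniformly for some $\theta>0$, and*

$$u_k(x)\le C(1+|x|)^{-a}\quad\text{on all of }\mathbb R^n.$$

*Proof.* We drop the index $k$, pass to subsequences freely, and take $k$ large. Constants do not depend on $k$. Write

$$J=K_{t_k},\qquad g=(J\circ\pi)u^p,\qquad B_r=\{\xi\in S:|\xi-P|<r\}.$$

**Step 1: the limit.** We have $u\le u(0)=1$ and $u(x)=c\int|x-y|^{-a}g(y)\,dy$. Splitting the differentiated integral at $|x-y|=1$ gives $|\nabla u|\le C+au\le C'$. So we may assume that $u\to U$ and $J\circ\pi\to\kappa$ locally uniformly, where $\kappa>0$ is a constant.

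The tail $c\int_{|y|>L}|x-y|^{-a}g\,dy$ takes values in $[0,1]$, so its gradient is at most $2a/L$ on $|x|\le L/2$. Letting $k\to\infty$ and then $L\to\infty$, we obtain

$$U(x)=c\kappa\int|x-y|^{-a}U(y)^p\,dy+h$$

with a constant $h\ge0$. As $U\ge h$ and the integral is finite, $h=0$. By (L) and $U\le U(0)=1$, the limit has the stated form. Its mass $m=\kappa\int U^p$ is finite because $ap>n$.

The nonnegative functions $|x|^{-a}g$ and their pointwise limit all have integral $1/c$, since $u(0)=U(0)=1$. By Scheffé's lemma,

$$|x|^{-a}g\to\kappa|x|^{-a}U^p\quad\text{in }L^1(\mathbb R^n).\tag{6}$$

**Step 2: the stopping radius.** Let $d\mu=MJv^p\,d\xi$. In the chart, this measure is $(1+\varepsilon^2|x|^2)^{-a/2}g\,dx$. Consider the continuous nondecreasing function

$$\Theta(r)=\int_S\min\Big\{1,\frac{r^a}{|\eta-P|^a}\Big\}\,d\mu(\eta).$$

For each fixed $L$, (2) and (6) give

$$\Theta(2L\varepsilon)\le\int\min\{1,L^a|x|^{-a}\}\,g\,dx\le m+o(1).$$

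Fix a small $\delta>0$, to be specified in Step 3 in terms of $n,a,K$ only. Let $r$ be the largest number in $(0,1]$ with $\Theta(r)\le m+\delta$. The last estimate shows that $r$ exists and that

$$s:=\varepsilon/r\to0.$$

Now fix $L$ with $\kappa\int_{|x|<L}U^p>m-\delta$. Then $\mu(B_{2L\varepsilon})\ge m-\delta$. The weight in $\Theta(r)$ equals $1$ on $B_{2L\varepsilon}$ and is at least $4^{-a}$ on $B_{4r}$. Hence

$$\mu(B_{4r}\setminus B_{2L\varepsilon})\le2\cdot4^a\delta.\tag{7}$$

**Step 3: decay up to radius $2r$.** Consider the 1-Lipschitz function

$$D(\xi)=\min\{|\xi-P|,\ 4r-|\xi-P|\}_+.$$

Let $\xi$ maximize $D^av$, and put $d=D(\xi)\le2r$. We claim that $Md^av(\xi)\le C$.

If $d\le4L\varepsilon$, this follows from $v\le M$ and $M^2=(2\varepsilon)^{-a}$. Otherwise let $A=\{\eta\in S:|\eta-\xi|<d/2\}$. On $A$ we have $D>d/2$. Therefore $v\le2^av(\xi)$ on $A$, and $A\subset B_{4r}\setminus B_{2L\varepsilon}$.

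Split $A$ at distance $\rho=\delta^{1/n}v(\xi)^{-2/a}$ from $\xi$. Use the bound on $v$ in the inner part and (7) in the outer part:

$$c\int_A\frac{Jv^p}{|\xi-\eta|^a}\,d\eta\le C_0\Big(v(\xi)^p\rho^{n-a}+\frac{\delta}{M\rho^a}\Big)=C_0\,\delta^{1-a/n}\Big(1+\frac{v(\xi)}M\Big)v(\xi).$$

Here $C_0$ depends only on $n,a,K$. Choose $\delta$ so that $C_0\delta^{1-a/n}\le\frac14$. Because $M$ is the global maximum, the right side is at most $\frac12v(\xi)$.

For $\eta\notin A$ we have $|\xi-\eta|\ge d/2$. If $|\eta-P|\ge8r$, we also have $|\xi-\eta|\ge|\eta-P|/2$. So $|\xi-\eta|^{-a}$ is at most $Cd^{-a}$ times the weight in $\Theta(r)$. The equation now gives

$$v(\xi)\le\tfrac12v(\xi)+CM^{-1}d^{-a}\,\Theta(r),$$

which proves the claim. Consequently

$$v(\eta)\le CM^{-1}|\eta-P|^{-a}\qquad\text{for }0<|\eta-P|\le2r.\tag{8}$$

By (2), $M|\eta-P|^av(\eta)=|x|^au(x)$ when $\eta=\pi(x)$. Thus

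$$u(x)\le C(1+|x|)^{-a}\qquad\text{whenever }|\pi(x)-P|\le2r.\tag{9}$$

If $r=1$, this is the assertion of the proposition.

**Step 4: $r<1$ is impossible.** Suppose that $r<1$ along a subsequence, so that $\Theta(r)=m+\delta$. By (9) and dominated convergence, both $\mu(B_{r/2})$ and $\mu(B_r)$ tend to $m$. The excess $\delta$ therefore comes from outside $B_r$:

$$r^a\int_{S\setminus B_r}|\eta-P|^{-a}\,d\mu\to\delta.\tag{10}$$

Identity (3) on $B_r$ reads

$$I:=\int_{B_r}v^{p+1}\nabla J=\int_{\partial B_r}Jv^{p+1}\nu+2nc\,(2\varepsilon)^a\int_{B_r}F\,d\mu,$$

where

$$F(\xi)=\int_{S\setminus B_r}\frac{\xi-\eta}{|\xi-\eta|^{a+2}}\,d\mu(\eta).$$

We estimate the terms on the right.

- By (8), the boundary integral is $O(s^n/r)$. Its $P$-component is $O(s^n)$, since $|\nu\cdot P|=|\nu\cdot(P-\xi)|\le r$.
- We have $|F|\le Cr^{-a-1}$ on $B_r$. For $\eta\in B_{2r}\setminus B_r$, use $a+1<n$ and the bound $Cr^{-n}$ on the density of $\mu$ given by (8). For $\eta\notin B_{2r}$, use $|\xi-\eta|\ge|\eta-P|/2$ and (10).
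- Since $2(\xi-\eta)\cdot P=|\eta-P|^2-|\xi-P|^2$, we have $F\cdot P\ge0$ on $B_r$. The same formula and (10) give $F\cdot P\ge r^{-a}/C$ on $B_{r/2}$.

As $s^n=o(s^a)$, it follows that

$$|I|\le Cs^a/r,\qquad I\cdot P\ge s^a/C.\tag{11}$$

On the other hand, Step 1, (2) and (9) give

$$\int_{B_r}v^{p+1}\ge\frac1C,\qquad\int_{B_r}|\xi-P|^\tau v^{p+1}\le C_\tau\,\varepsilon^\tau\quad(0\le\tau<n).$$

Integrating (5) for $J$, with $\eta=P$, against $v^{p+1}$ over $B_r$ therefore yields

$$|\nabla J(P)|\le C\big(|I|+\varepsilon^{\gamma-1}\big).$$

Now use $P\cdot\nabla J(\xi)=(P-\xi)\cdot\nabla J(\xi)$, then (5) again, and finally (11) and $\varepsilon\le s$:

$$I\cdot P\le C\big(\varepsilon|\nabla J(P)|+\varepsilon^\gamma\big)\le C\big(\varepsilon|I|+\varepsilon^\gamma\big)\le C\big(s^{a+1}+s^\gamma\big).$$

Since $\gamma>a$ and $s\to0$, this contradicts the lower bound in (11). ∎

## 4. The a priori bound

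The next lemma both excludes the remaining bubble and determines the degree.

**Lemma 4.** *Let $\pi_k=\pi_{P_k,\varepsilon_k}$, with $P_k\to q$ and $\varepsilon_k\to0$. Let $0\le\omega_k\le C(1+|x|)^{-2n}$ converge pointwise to a positive radial function $\omega$. Suppose that*

$$\int_{\mathbb R^n}\nabla K(\pi_k(x))\,\omega_k(x)\,dx=\lambda_kP_k,\qquad\lambda_k\in\mathbb R.\tag{12}$$

*Then $q$ is a critical point of $K$, and $\lambda_kb(q)<0$ for all large $k$.*

*Proof.* The left side of (12) tends to $\nabla K(q)\int\omega$. This vector is both orthogonal and parallel to $q$, so $\nabla K(q)=0$.

For the sign, it suffices to show that every subsequence has a further subsequence on which the claim holds. So assume that the identifications $\mathbb R^n\cong P_k^\perp$ converge, and use their limit to identify $\mathbb R^n$ with $q^\perp$. Put $\ell_k=|P_k-q|+2\varepsilon_k$, and assume that

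$$(P_k-q)/\ell_k\to y\in q^\perp,\qquad2\varepsilon_k/\ell_k\to\tau,\qquad|y|+\tau=1.$$

Then $(\pi_k(x)-q)/\ell_k$ has norm at most $1+|x|$ and tends to $y+\tau x$. By (4) and dominated convergence,

$$\ell_k^{1-\beta}\lambda_kP_k\to\int\nabla H(y+\tau x)\,\omega(x)\,dx.$$

Again the limit is both orthogonal and parallel to $q$, so it vanishes. In the axes of (H), its $j$th component is $\beta b_j$ times

$$\int|y_j+\tau x_j|^{\beta-1}\operatorname{sgn}(y_j+\tau x_j)\,\omega(x)\,dx.$$

This is an odd, strictly increasing function of $y_j$. Hence $y=0$ and $\tau=1$.

Finally, $\lambda_k=\int(P_k-\pi_k(x))\cdot\nabla K(\pi_k(x))\,\omega_k\,dx$. Since $\beta<n$, dominated convergence applies once more:

$$\ell_k^{-\beta}\lambda_k\to-\int x\cdot\nabla H(x)\,\omega\,dx=-\beta\,b(q)\int|x_1|^\beta\omega\,dx.\qquad∎$$

**Proposition 5.** *There is $C$ such that $1/C\le v\le C$ whenever $t\in[0,1]$, $v>0$, and*

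$$v=G(K_tv^p),\qquad\int_Sv^{p+1}\nabla K=0.\tag{13}$$

*Proof.* If there is no upper bound, apply Proposition 3 and pass to a subsequence with $P_k\to q$. The second equation in (13) is then (12) with $\omega_k=u_k^{p+1}$ and $\lambda_k=0$. This contradicts Lemma 4.

So $v\le C$, and hence $|\nabla v|\le C$. Also $\max v\le(\max K_t)(\max v)^p$, so $\max v\ge1/C$. Thus $v$ has a uniform positive lower bound on a cap of fixed radius. Therefore $\min v\ge c\,2^{-a}\int K_tv^p\ge1/C$. ∎

For $t>0$, the second equation in (13) follows from the first by Lemma 1. **This proves part 1 of the Theorem.**

## 5. Existence

For $z=(1-\varepsilon)P$ with $P\in S$ and $0<\varepsilon\le1$, let $\phi_z$ be the Möbius map of $S$ that extends $\pi_{P,\varepsilon}\circ\pi_{P,1}^{-1}$. It depends continuously on $z$ in the open unit ball, $\phi_0$ is the identity, and $\varepsilon\le|\phi_z'|\le1/\varepsilon$. Define

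$$V(z)=\frac1{|S|}\int_S(\nabla K)\circ\phi_z=\frac1{|S|}\int_{\mathbb R^n}\nabla K(\pi_{P,\varepsilon}(x))\Big(\frac2{1+|x|^2}\Big)^ndx.$$

**Lemma 6.** *For all $\rho<1$ close to $1$, $V$ has no zero on $|z|=\rho$, and $\deg(V,\{|z|<\rho\},0)=\operatorname{Ind}K$.*

*Proof.* Choose $\chi\in C(S)$ equal to $-\operatorname{sgn}b(q)$ near each critical point $q$. Write

$$V(\rho\xi)=T_\rho(\xi)+\lambda_\rho(\xi)\xi,\qquad T_\rho(\xi)\perp\xi.$$

For $\rho$ close to $1$, we have $\lambda_\rho\chi>0$ at every zero of $T_\rho$, since a sequence of exceptions would contradict Lemma 4. So the linear homotopy from $V(\rho\xi)$ to $T_\rho+\chi\xi$ has no zero. By (2), $T_\rho\to\nabla K$ uniformly as $\rho\to1$. The required degree is therefore the degree of the nowhere vanishing field $W=\nabla K+\chi\xi$ on $S$.

Extend $W$ to a shell by

$$W(\tau\xi)=\nabla K(\xi)+\big((2-\tau)\chi(\xi)-(\tau-1)\big)\xi,\qquad1\le\tau\le2.$$

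On the outer sphere, $W$ points inward and so has degree $(-1)^{n+1}$. Its zeros in the shell are the points $\frac32q$, where $q$ is critical and $b(q)<0$. Near such a point the radial component is $3-2\tau$, so the index of $W$ is minus the index of $\nabla K$ at $q$.

In the coordinates of (H), $\nabla K$ has positive inner product with the linear field $(b_jy_j)_j$ for small $y\ne0$. Its index is thus $(-1)^{i(q)}$. Additivity of the degree gives

$$(-1)^{n+1}-\deg W|_S=-\sum_{b(q)<0}(-1)^{i(q)}.\qquad∎$$

**Proof of part 2 of the Theorem.** We take as unknowns $(w,\Lambda,z)\in C(S)\times\mathbb R^{n+1}\times\mathbb R^{n+1}$, with $w>0$ and $|z|<1$. Define

$$\Phi_{t,s}(w,\Lambda,z)=\begin{pmatrix}w-G\big[(K_t\circ\phi_{sz}+\Lambda\cdot\phi_{sz})\,w^p\big]\\[3pt]\int_S\xi\,w^{p+1}\\[3pt]\int_Sw^{s(p+1)}\,(\nabla K)\circ\phi_z\end{pmatrix}.$$

Move $(t,s)$ along the two segments $(1,1)\to(0,1)\to(0,0)$. For $N>1$ and $0<\rho<1$, this is a homotopy of compact perturbations of the identity on the closure of

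$$\mathcal O=\{1/N<w<N,\ |\Lambda|<1,\ |z|<\rho\}.$$

Consider any zero along this path, and define $v$ by $w=\phi_{sz}^*v$.

*The multiplier vanishes.* By conformal covariance, $v=G[(K_t+\Lambda\cdot\xi)v^p]$. If $s=1$, the third equation says that $\int v^{p+1}\nabla K=0$. Otherwise $t=0$. In both cases $\int v^{p+1}\nabla K_t=0$, so Lemma 1 gives $\int v^{p+1}\nabla(\Lambda\cdot\xi)=0$. Taking the inner product with $\Lambda$, we get

$$\int_Sv^{p+1}\big(|\Lambda|^2-(\Lambda\cdot\xi)^2\big)=0.$$

Hence $\Lambda=0$. In particular, a zero of $\Phi_{1,1}$ yields a solution of (1).

*Zeros with $s=1$.* Here $v$ satisfies (13), so $1/C\le v\le C$. The second equation reads $\int\phi_z^{-1}(\xi)\,v^{p+1}d\xi=0$. If $z\to q\in S$, then $\phi_z^{-1}\to-q$ almost everywhere, which is incompatible with this equation and the bounds on $v$. So $|z|$ stays uniformly away from $1$. It follows that $w=\phi_z^*v$ has uniform positive upper and lower bounds.

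*Zeros with $t=0$.* Here $w=G(w^p)$. Let $P$ be a maximum point of $w$. Then $\pi_{P,1}^*w$ is maximal at $0$, and (L) gives

$$w(\pi_{P,1}(x))=A\Big(\frac{1+|x|^2}{1+\theta|x|^2}\Big)^{a/2}.$$

So $w$ is either constant or a strictly monotone function of $P\cdot\xi$. The equation $\int\xi w^{p+1}=0$ excludes the second case, and $G1=1$ then gives $w=1$. The zeros of $\Phi_{0,s}$ are therefore the same for every $s$.

Thus, for $N$ large and $\rho$ close to $1$, all zeros along the path lie in $\mathcal O$, and

$$\deg(\Phi_{1,1},\mathcal O,0)=\deg(\Phi_{0,0},\mathcal O,0).$$

*The degree at the endpoint.* The map $\Phi_{0,0}$ is the Cartesian product of

$$\Psi(w,\Lambda)=\Big(w-G[(1+\Lambda\cdot\xi)w^p],\ \int_S\xi\,w^{p+1}\Big)$$

and $|S|\,V(z)$. By the arguments above, the only zero of $\Psi$ is $(1,0)$. By (E), the derivative there is

$$(h,\lambda)\mapsto\Big(h-pGh-\tfrac1p\,\lambda\cdot\xi,\ (p+1)\int_S\xi\,h\Big).$$

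Suppose that $(h,\lambda)$ is in its kernel. The operator $\mathrm{Id}-pG$ is symmetric and annihilates linear functions, so pairing the first component with $\lambda\cdot\xi$ gives $\lambda=0$. Then $h$ is linear by (E), and $\int\xi h=0$ gives $h=0$.

The derivative is thus an injective compact perturbation of the identity. Hence it is invertible, and $\Psi$ has degree $\pm1$. The product formula and Lemma 6 give

$$\deg(\Phi_{1,1},\mathcal O,0)=\pm\operatorname{Ind}K\ne0.$$

So $\Phi_{1,1}$ has a zero, and (1) has a positive solution. For $a=n-4$, it is a $C^{4,\alpha}$ solution of (P). ∎
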